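# First passage under stochastic resetting in an arbitrary potential: the order and the number of transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal resetting rate of a particle diffusing in a potential may vanish continuously or by a jump. From four models, Ahmad, Rijal and Das inferred that a jump requires two absorbing boundaries and an asymmetric potential. We prove this for every one-dimensional potential. With one absorbing boundary the mean first passage time has a single minimum, tri-critical points do not exist, and Poisson resetting helps if and only if the coefficient of variation exceeds one. Jumps are also absent for periodic, gamma and Weibull resetting. As the reset position varies, a potential with $n$ "shoulders" has at most $2n+1$ transitions, and this bound is attained for every $n$. With two absorbing boundaries, we construct smooth potentials showing a jump between two nonzero rates, and others showing a fourth-order critical point with exponent $1/3$.

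PACS numbers: 05.40.-a, 05.70.Fh, 02.50.Ey

## I. Introduction

Returning a diffusing particle to its starting point at a rate $r$ can shorten its mean first passage time (MFPT) to a target [1]. A small rate helps when the coefficient of variation $CV$ of the reset-free passage time exceeds one [2,3]. For a general process this test is only sufficient, since a large rate may help when a small one does not.

A potential can remove the advantage, and the optimal resetting rate (ORR) $r_*$ then drops to zero [4–7]. It may do so through a continuous transition (CT) or a discontinuous transition (DT). The two kinds meet at tri-critical points (TCPs), which are described by a cubic Landau expansion [8].

Ahmad, Rijal and Das [9] examined tent and quartic barriers. With one absorbing boundary (AB) and one reflecting boundary (RB) they found up to three CTs and no DT. With two ABs they found DTs, TCPs and up to four CTs. They concluded that a DT needs more than one AB together with an asymmetric potential.

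That conclusion rests on plots for particular models. Later work on higher dimensions and time overheads found the same pattern and noted the lack of a general criterion [10]. Treatments of general diffusions locate the transition by setting $CV=1$ [7], or minimize the MFPT case by case [11]. The rule cannot follow from renewal theory alone: one target suffices for a jump if the searcher performs Lévy flights [12] or has several reset points [13,14].

Here we prove the rule for all potentials and extend it to non-Poisson resetting. We then obtain a sharp bound on the number of CTs, of which the numbers three and four in [9] are special cases. Finally, we show that two ABs allow transitions beyond the cubic Landau theory.

Section II defines the models and Sec. III derives exact representations of the MFPT. Sections IV and V treat one and two ABs, and Sec. VI concludes. Three supporting derivations are given in the appendices.

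## II. The Models

A particle with diffusion constant $D$ moves on $[0,L]$ in a bounded, piecewise continuous potential $V(x)$. It starts at $x_0\in(0,L)$ and is reset there at rate $r$. The end $x=0$ is an AB, and $x=L$ is either an RB or an AB. Between resets the backward generator is

$$
\mathcal L=D\partial_x^2-V'\partial_x=\frac1m\,\partial_x\frac1s\,\partial_x,\qquad s=e^{V/D},\quad m=\frac{e^{-V/D}}{D}. \tag{1}
$$

At a kink or step of $V$, a solution $\phi$ and its flux $\phi'/s$ are continuous.

Models I and III of [9] use a tent potential with slopes $v_1$ and $-v_2$. Models II and IV use $V=x^4-bx^2-cx$ on an interval. Models I and II have one AB, and Models III and IV have two.

Sections III, IV A and IV B do not use the relation between the positive weights $s$ and $m$. They therefore also cover a space-dependent diffusivity, and radial motion between two concentric spheres in any dimension.

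## III. Method to obtain the MFPT for an arbitrary potential

Let $T$ be the first passage time without resetting and $\tilde F(x,r)=\langle e^{-rT}\rangle_x$. This function solves $\mathcal L\tilde F=r\tilde F$, with $\tilde F=1$ at an AB and $\tilde F'=0$ at an RB. The MFPT with resetting is [2]

$$
M(r)\equiv\langle T_r\rangle=\frac1r\left[\frac1{\tilde F(x_0,r)}-1\right]=a_0+a_1r+a_2r^2+\cdots, \tag{2}
$$

where $a_1=\langle T\rangle^2-\frac12\langle T^2\rangle$ and $a_2=\frac16\langle T^3\rangle+\langle T\rangle^3-\langle T\rangle\langle T^2\rangle$ [4,8]. Dots will denote derivatives in $r$, and primes derivatives in $x$.

We cut the interval at $x_0$, as is done in the spectral theory of hitting times [15]. Let $\mathcal L\phi=r\phi$ and $J=-\phi'(x_0)/s(x_0)$. Two integrations give, for $x\le x_0$,

$$
\phi(x)=\phi(x_0)+J\sigma(x)+r\,\mathcal I\phi(x),
$$

with $\sigma(x)=\int_x^{x_0}s\,dz$ and $\mathcal Ig(x)=\int_x^{x_0}dz\,s(z)\int_z^{x_0}mg\,dz'$. Iterating, we find

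$$
\phi(0)=A(r)\phi(x_0)+B(r)J,\qquad A=\sum_{k\ge0}r^k(\mathcal I^k1)(0),\quad B=\sum_{k\ge0}r^k(\mathcal I^k\sigma)(0). \tag{3}
$$

Both series are entire, since $\|\mathcal I^k\|\le(x_0^2\sup s\,\sup m)^k/(2k)!$. All their coefficients are strictly positive, and $A(0)=1$.

### A. One absorbing boundary

Take $\phi=\tilde F(x,r)/\tilde F(x_0,r)$. The RB gives $J=rS(r)$, with $S=\int_{x_0}^Lm\phi\,dx$. Equations (2) and (3) then yield

$$
M(r)=P(r)+B(r)S(r),\qquad P=\frac{A-1}{r}. \tag{4}
$$

The series $P$ also has strictly positive coefficients.

To describe $S$, let $e_k$ be the eigenfunctions of $-\mathcal L$ on $[x_0,L]$ with $e_k(x_0)=e_k'(L)=0$, orthonormal with weight $m$. Their eigenvalues $\mu_k$ are positive. The function $1-\phi$ obeys the same boundary conditions and solves $(r-\mathcal L)(1-\phi)=r$. Expanding it in this basis gives

$$
S(r)=\sum_k\frac{c_k^2\mu_k}{r+\mu_k},\qquad c_k=\int_{x_0}^Lme_k\,dx .
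$$

Hence, for all $r\ge0$,

$$
S>0,\qquad \dot S\le0,\qquad S\ddot S\ge2\dot S^2. \tag{5}
$$

The last relation is the Cauchy–Schwarz inequality for the sums containing $(r+\mu_k)^{-1}$, $(r+\mu_k)^{-2}$ and $(r+\mu_k)^{-3}$. Equivalently, $1/S$ is positive, nondecreasing and concave.

### B. Two absorbing boundaries

Write $A_-,B_-$ for the series (3), and $A_+,B_+$ for their mirror counterparts on $[x_0,L]$. For $\phi=\tilde F$ the boundary conditions read $1=A_-\tilde F+B_-J$ and $1=A_+\tilde F-B_+J$. Eliminating $J$ gives

$$
M(r)=\frac1r\left[\frac{\psi}{h}-1\right],\qquad \psi=\frac{A_-}{B_-}+\frac{A_+}{B_+},\quad h=\frac1{B_-}+\frac1{B_+}. \tag{6}
$$

## IV. Continuous transitions in the models with one absorbing boundary

### A. Absence of discontinuous transitions

We differentiate Eq. (4) twice and form $S\ddot M-2\dot S\dot M$. The only negative term in $\ddot M$, namely $2\dot B\dot S$, cancels in this combination, leaving

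$$
S^3\frac{d}{dr}\!\left(\frac{\dot M}{S^2}\right)=S\ddot P-2\dot S\dot P+S^2\ddot B+B\,(S\ddot S-2\dot S^2). \tag{7}
$$

By Eq. (5) all four terms on the right are nonnegative, and the first is positive. Thus $\dot M/S^2$ is strictly increasing. It follows that $\dot M$ vanishes at most once on $[0,\infty)$, and that $\ddot M>0$ where it does. Also $M\ge P\to\infty$ as $r\to\infty$.

If $a_1\ge0$, then $M$ increases for all $r$ and $r_*=0$. If $a_1<0$, then $M$ decreases to a single minimum at $r_*>0$ and increases afterwards.

Now let $M(r)$ depend continuously, at each fixed $r$, on a control parameter $\lambda$. Choose $r_-<r_*<r_+$, or only $r_+$ if $r_*=0$. The inequalities $M(r_\pm)>M(r_*)$, at these fixed rates, survive a small change of $\lambda$. Since $M$ has no interior maximum, the new minimum stays between $r_-$ and $r_+$. So $r_*$ is continuous in $\lambda$.

**Result 1.** *With one AB, for every potential and reset position, the ORR is unique and depends continuously on the parameters. It is positive if and only if $CV>1$. At $CV=1$ one has $a_2>0$, that is, $\langle T^3\rangle>6\langle T\rangle^3$. There is no DT and no TCP.*

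Near a transition $r_*\simeq-a_1/2a_2$. The exponent in $r_*\propto|\lambda-\lambda_c|^\beta$ is therefore $\beta=1$ whenever $a_1$ has a simple zero.

The uniqueness and continuity of $r_*$ extend to three common variants.

1. A mean time overhead $T_{\rm on}$ adds $T_{\rm on}/\tilde F$ to $M$ [2,10]. In Eq. (4) this replaces $P$ by $P+T_{\rm on}A$ and $B$ by $(1+rT_{\rm on})B$. The coefficients remain positive.
2. A partially absorbing target has $\tilde F-\zeta\tilde F'/s=1$ at $x=0$, with $\zeta>0$. Since $-\phi'(0)/s(0)=J+r\int_0^{x_0}m\phi\,dx$, this only adds nonnegative coefficients to $P$ and $B$.
3. The half-line is obtained as $L\to\infty$, provided the particle cannot reach infinity in finite time. For $r>0$, $\tilde F$ decreases to a positive limit, so $S$ increases to a finite one. The limit of $1/S$ is still nondecreasing and concave, so Eq. (7) remains positive. If $\langle T^2\rangle<\infty$, the criterion $CV>1$ is again exact.

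### B. Other resetting protocols

Let the waiting time $R$ between resets be either $R=1/r$, or random with density proportional to $\theta^{p-1}e^{-(r\theta)^q}$ for fixed $p,q>0$. This includes periodic, gamma and Weibull resetting. The MFPT is $M=\langle\min(T,R)\rangle/\Pr(T<R)$ [3]. For any level $\tau>0$, the difference $M-\tau$ has the sign of $\langle K(R)\rangle$, where

$$
K(\theta)=\langle\min(T,\theta)\rangle-\tau\Pr(T\le\theta). \tag{8}
$$

Appendix A shows that $K$ never takes the signs $(-,+,-)$ at three increasing times.

For periodic resetting, $M(r)-\tau$ inherits this property directly. For random $R$, the average $\langle K(R)\rangle$ is a positive multiple of

$$
\int_0^\infty K(\theta)\,\theta^{p-1}e^{-r^q\theta^q}d\theta,
$$

which is a Laplace transform in the variable $\theta^q$. A Laplace transform has no more sign changes than the original function. If the two numbers are equal, the signs occur in reversed order [16]. Now $K$ has at most two sign changes, and if it has two, they are $(+,-,+)$. So $M(r)-\tau$ again avoids $(-,+,-)$.

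Since $\tau$ is arbitrary,

$$
M(r_2)\le\max\{M(r_1),M(r_3)\}\qquad\text{for }0\le r_1<r_2<r_3, \tag{9}
$$

the case $r_1=0$ following by continuity.

The function $M$ is analytic for $r>0$. It diverges as $r\to\infty$, because $\Pr(T\le\theta)=O(\theta^2)$ at short times. It is therefore not constant on any interval, and Eq. (9) leaves a single minimum. The continuity argument of Sec. IV A applies unchanged.

**Result 2.** *With one AB, the optimal $r$ is unique and continuous in the parameters for periodic, gamma and Weibull resetting, in every potential.*

### C. The number of transitions

We return to Poisson resetting on $[0,L]$, and take $V$ continuous and piecewise twice continuously differentiable. Let $T_1(x)$ and $T_2(x)$ be the first two moments of $T$ starting from $x$. They obey $\mathcal LT_1=-1$ and $\mathcal LT_2=-2T_1$.

By Result 1, resetting helps exactly where $\Delta=T_2-2T_1^2>0$. We call each maximal interval with $\Delta>0$ a *window*. One window always touches the target, since $\Delta(0)=0$ and $\Delta'(0)=T_2'(0)>0$. At $x_0=L$ we have $S=0$, so $\Delta(L)=-2\dot P(0)<0$. Thus there is always at least one CT.

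The slope $y=T_1'=s\int_x^Lm\,dz$ is positive for $x<L$ and obeys $Dy'=V'y-1$. Define

$$
H=T_1-2Dy^2,\qquad \chi=4V'y-5 .
$$

Direct differentiation gives a chain of three identities:

$$
\left(\frac{\Delta'}{s}\right)'=2mH,\qquad H'=-y\chi, \tag{10}
$$

$$
\left(e^{-4V/5D}\chi\right)'=\frac{4y}{5D}\,e^{-4V/5D}\left(5DV''+V'^2\right). \tag{11}
$$

At a kink, $\chi$ jumps by $4y$ times the jump of $V'$.

These identities single out the parts of the potential that we call *shoulders*. A shoulder is either

- a maximal open interval, free of kinks, on which $V'>0$ and $5DV''+V'^2<0$, or
- a kink at which $V'$ jumps downward from a positive value.

The combination $5DV''+V'^2$ vanishes for $V=5D\ln x$, the threshold found for logarithmic potentials in [6].

Suppose there are $k$ windows and $n$ shoulders. We follow the signs along the chain.

(i) In each window $\Delta'$ takes a positive value and later a negative one. By the first identity, $H$ takes the alternating signs $-,+,\dots,+,-$ at $2k-1$ increasing points. In addition $H(L)=T_1(L)>0$. So $H$ has $k-1$ successive dips, each a negative value with positive values on both sides.

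(ii) By the second identity, each dip supplies a point with $\chi>0$ followed by a point with $\chi<0$.

(iii) From each of these $k-1$ positive points, follow $\chi$ to the right until it first ceases to be positive. On this stretch $V'>0$, and $e^{-4V/5D}\chi$ falls from a positive to a nonpositive value. By Eq. (11) and the jump rule, the stretch, with its right end included, meets a shoulder.

(iv) One shoulder cannot meet two stretches. Indeed, $e^{-4V/5D}\chi$ decreases across a shoulder, whereas it must rise between two stretches.

Hence $k-1\le n$. Appendix B shows that staircase potentials give equality.

**Result 3.** *With one AB, a potential with $n$ shoulders has at most $n+1$ windows, and so at most $2n+1$ transitions as $x_0$ varies. For every $n$ the bound is attained.*

In particular, every convex potential has exactly one transition.

In Model I the only possible shoulder is the kink, and it is one only if $v_1>\max(0,-v_2)$. There are at most three transitions in that case and exactly one otherwise.

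In Model II, any shoulder lies in the single interval where $V''<0$ and $V'>0$. There it is defined by $g=-V''/V'^2>1/(5D)$. We have

$$
g'=\frac{2V''^2-24xV'}{V'^3},
$$

which is positive for $x\le0$. For $x>0$ it has the sign of $V''^2/(12x)-V'$, whose derivative $3V''-V''^2/(12x^2)$ is negative. So $g'$ changes sign at most once, from positive to negative, and $n\le1$.

The three transitions found in [9] are therefore the maximum for both models, at all parameter values.

## V. Discontinuous transitions and multi-critical points in models with two absorbing boundaries

### A. Symmetric potentials and the number of critical points

Suppose $V(L-x)=V(x)$. Then $\tilde F(L-x,r)=\tilde F(x,r)$, so the flux vanishes at $L/2$. The passage time has the same law as on $[0,L/2]$ with an RB at $L/2$. Results 1 and 2 thus hold for every $x_0$. (At $x_0=L/2$, Eq. (4) reduces to the increasing function $P$.)

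**Result 4.** *A DT or a TCP requires both two ABs and a potential that is not symmetric about their midpoint.*

This is the rule proposed in [9], now established for all potentials.

The counting of Sec. IV C also extends to two ABs, without any symmetry. Since $(y/s)'=-m<0$, the mean $T_1$ has a single maximum $x^*$, at which $H(x^*)>0$. With $k$ windows of $CV>1$, step (i) gives $k-2$ dips. Each lies to the left or to the right of $x^*$.

Steps (ii)–(iv) apply on $(0,x^*)$, and on $(x^*,L)$ after reflection. If these two parts have $n_-$ and $n_+$ shoulders, then

$$
k\le n_-+n_++2 .
$$

For the tent, $n_-+n_+\le1$. Model III therefore has at most three windows, and each AB is touched by a window. It can never have more than the four ordinary critical points seen in [9].

### B. A five-well model

Consider five narrow wells, separated from each other and from the ABs by narrow barriers. The particle is reset to the second well from the left. Let $Z(r)$ be any quartic with leading coefficient one that is positive on $[-4,-2]$. Appendix C shows that the depths and heights can be chosen so that, in the narrow limit and in a fixed unit of time,

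$$
M(r)=1+\frac{Z(r)}{C(r)}. \tag{12}
$$

Here $C$ is a cubic with positive coefficients. The same $C$ serves for all $Z$ in any given compact family.

Appendix C also shows that smooth potentials, depending continuously on $Z$, approximate Eq. (12) and its derivatives arbitrarily well on an interval $[0,r_0]$. Their MFPT exceeds $2$ beyond $r_0$, so larger rates play no role below.

**A jump between nonzero rates.** Take any $0<r_1<r_2$ and

$$
Z=(r-r_1)^2(r-r_2)^2+\lambda(2r-r_1-r_2),\qquad|\lambda|\le\lambda_0 .
$$

Fix small disjoint neighborhoods $U_1$ of $r_1$ and $U_2$ of $r_2$. For small $\lambda_0$, $Z$ is positive and bounded away from zero outside them. On the other hand $Z(r_1)=-Z(r_2)$, so $\min Z\le0$. The ORR therefore always lies in $U_1\cup U_2$.

At $\lambda=\lambda_0$ we have $Z(r_1)<0$ and $Z>0$ on $U_2$, so $r_*\in U_1$. At $\lambda=-\lambda_0$ the roles are exchanged. These comparisons have strict margins, so they persist for the smooth potentials. Hence $r_*$ jumps from $U_2$ to $U_1$.

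**A fourth-order critical point.** Take $Z=r^4+z_3r^3+z_2r^2+z_1r$, with $(z_1,z_2,z_3)$ in a small ball around zero. In Eq. (12), the map from these parameters to $(a_1,a_2,a_3)$ is linear and triangular, with diagonal entries $1/C(0)$. It is therefore invertible. At the origin $a_4=1/C(0)>0$.

By Brouwer's fixed point theorem, any sufficiently close continuous map still covers a neighborhood of zero. So smooth potentials realize all small values of $(a_1,a_2,a_3)$, with $a_4>0$.

Their MFPT is close to $1+r^4/C$. Its global minimum thus lies near $r=0$, where its fourth derivative is positive. Along $a_2=a_3=0$ we have $r_*=0$ for $a_1\ge0$, and

$$
r_*\simeq\left(\frac{|a_1|}{4a_4}\right)^{1/3}\qquad\text{as }a_1\to0^- .
$$

**Result 5.** *With two ABs and one reset point, there are families of smooth potentials whose ORR jumps between two nonzero values. There are also families with a fourth-order critical point, where $a_1=a_2=a_3=0$ and $\beta=1/3$.*

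The case $a_1=a_2=0$ with $a_3<0$ occurs too. The positivity of $a_3$ assumed in [9,10] is thus not general, and $a_1=a_2=0$ alone does not guarantee a TCP. Jumps between nonzero rates were known for diffusion with several reset points [13,14]. Here the potential produces them with a single reset point.

## VI. Conclusion

For diffusion to one absorbing boundary, Eq. (7) fixes the order of the resetting transition in every potential. The transition is continuous, and the first two moments of the reset-free passage time determine the whole phase diagram. Equations (10) and (11) bound the number of transitions by the shape of the potential, each shoulder allowing at most two more.

Symmetric potentials with two ABs behave in the same way. Without symmetry, the MFPT can have the richer structure of a quartic Landau function.

The five-well model is an existence proof, and we have not tried to make its minima deep. We also leave open whether the MFPT with two ABs can have more than two local minima.

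## Appendix A: Sign changes of $K$

We use Yamazato's factorization [15]. The hitting time of a point by a one-dimensional diffusion is distributed as the sum of two independent parts. One is a convergent sum of independent exponential variables, and the other is a mixture of exponential variables. In our notation their Laplace transforms are $B(0)/B(r)$ and $[B(0)(A/B+rS)]^{-1}$. Sign counting of the kind used below has been applied to passage time densities [17] and to failure rates [18].

First suppose that the sum has finitely many terms, at least one, and that the mixture has density $f_0=\sum_kw_k\lambda_ke^{-\lambda_kt}$ with finitely many $w_k>0$. Then

$$
(1+\tau\partial_t)f_0=\tau f_0(0)\,\delta(t)+\sum_kw_k\lambda_k(1-\tau\lambda_k)e^{-\lambda_kt}. \tag{A1}
$$

After multiplication by $e^{t/\tau}$, every term of the last sum is nondecreasing in $t$. The sum can therefore change sign only from negative to positive, and (A1) avoids the pattern $(-,+,-)$.

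Convolution with an exponential density preserves this property. Indeed, suppose $\int_{0^-}^te^{\nu t'}u(t')\,dt'$ has the signs $(-,+,-)$ at $t_1<t_2<t_3$. Then $u$ takes these signs in $[0,t_1]$, $(t_1,t_2]$ and $(t_2,t_3]$. Hence $f+\tau\partial_tf$ avoids $(-,+,-)$, where $f$ is the density of $T$.

Let $Q$ be the survival probability. From Eq. (8),

$$
K(0)=0,\qquad \partial_tK=Q-\tau f,\qquad \partial_t^2K=-(f+\tau\partial_tf).
$$

The first derivative equals $1$ at $t=0$ and tends to $0$ at infinity. If $K$ had the signs $(-,+,-)$, then $\partial_tK$ would have $(+,-,+,-)$, and $\partial_t^2K$ would have $(-,+,-,+)$. Then $f+\tau\partial_tf$ would contain $(-,+,-)$, a contradiction.

A general $T$ is a limit in distribution of these finite cases and has no atoms. So $K$ is their pointwise limit. Three strict inequalities for the limit would also hold for some finite case, which completes the proof.

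## Appendix B: Staircases with $2n+1$ transitions

With the RB at $L'$, the moments are

$$
T_j(x)=j\int_0^xdz\,s(z)\int_z^{L'}mT_{j-1}\,dz',\qquad T_0=1. \tag{B1}
$$

We argue by induction. Suppose that a potential on $[0,L]$ has $n$ shoulders and ends in a flat piece. Suppose also that $\Delta$ takes the signs $+,-,\dots,+,-$ at $2n+2$ increasing points. The flat potential satisfies this with $n=0$.

Attach a ramp of unit length and slope $E>0$, followed by a plateau of length $\ell>1$. Move the RB to $L'=L+1+\ell$. The top of the ramp is the only new shoulder.

Let $E\to\infty$ at fixed $\ell$. Direct integration gives

$$
\int_L^{L'}m\,dx\le m(L)\left(\frac DE+\ell e^{-E/D}\right)\to0,\qquad T_1(L+1)-T_1(L)\le\frac{1+\ell}{E}\to0 .
$$

From a point of the plateau at distance $\xi$ from the ramp, the time to reach the ramp has moments

$$
t_1=\frac{\xi(2\ell-\xi)}{2D},\qquad t_2=\frac{8\ell^3\xi-4\ell\xi^3+\xi^4}{12D^2},
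$$

independent of $E$. Thus $T_1$ stays bounded on $[0,L']$. By Eq. (B1), $T_1$ and $T_2$ converge on $[0,L]$ to their old values, so the old signs of $\Delta$ persist.

On the plateau $T_2\ge t_2$. At $\xi=1$ this gives

$$
\liminf_{E\to\infty}\Delta(L+2)\ge\frac{8\ell^3-4\ell+1}{12D^2}-2\left[T_1^{\rm old}(L)+\frac{\ell}{D}\right]^2,
$$

which is positive for large $\ell$. Finally $\Delta(L')<0$, as at any RB. Choosing first $\ell$ and then $E$ large adds two sign changes, and completes the induction.

## Appendix C: Construction of the five-well potential

**Narrow cells.** Build $V$ from flat cells of width $\epsilon$, and put $\alpha=\sqrt{r/D}$. Crossing one cell toward an AB maps

$$
\begin{pmatrix}\phi\\J\end{pmatrix}\mapsto
\begin{pmatrix}\cosh\alpha\epsilon& (s/\alpha)\sinh\alpha\epsilon\\ (\alpha/s)\sinh\alpha\epsilon&\cosh\alpha\epsilon\end{pmatrix}
\begin{pmatrix}\phi\\J\end{pmatrix}.
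$$

A barrier has $s=\rho/\epsilon$, and as $\epsilon\to0$ it acts as $\phi\mapsto\phi+\rho J$. A well has $s=\epsilon/(D\omega)$, and it acts as $J\mapsto J+r\omega\phi$.

On one side of $x_0$, place $N+1$ barriers alternating with $N$ wells. In the limit, $B$ is a polynomial of degree $N$ and

$$
\frac AB=\cfrac1{\rho_0+\cfrac1{\omega_1r+\cfrac1{\rho_1+\cdots+\cfrac1{\omega_Nr+1/\rho_N}}}}. \tag{C1}
$$

By Stieltjes' theorem [19], every function

$$
Y_0+\sum_{k=1}^N\frac{w_kr}{r+\nu_k},\qquad Y_0>0,\quad w_k>0,\quad \nu_k>0\text{ distinct}, \tag{C2}
$$

has an expansion (C1) with positive coefficients, which depend continuously on the data. Since $A(0)=1$, the corresponding polynomial is $B=Y_0^{-1}\prod_k(1+r/\nu_k)$.

A well with $\omega=1$ centered at $x_0$ adds $r$ to $\psi$ and leaves $B_\pm$ unchanged.

**Choice of parameters.** Let $\Pi=(r+2)(r+3+\delta)(r+4)$ with $0<\delta<1$. We aim for

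$$
h=\frac{\gamma_-}{r+3}+\frac{\gamma_+}{\Pi},\qquad \psi=(1+r)h+\frac{rZ}{(r+3)\Pi}. \tag{C3}
$$

In Eq. (6) these give Eq. (12), with $C=\gamma_-\Pi+\gamma_+(r+3)$.

The residue of $\psi$ at a root $r=-\nu$ of $\Pi$ is

$$
\frac{(\nu-1)\,[\Theta(\nu)-\gamma_+]}{\dot\Pi(-\nu)},\qquad\Theta(\nu)=\frac{\nu Z(-\nu)}{(\nu-1)(\nu-3)} .
$$

For $\nu=2,\,3+\delta,\,4$, the denominator $\dot\Pi(-\nu)$ has the signs $+,-,+$. The residue at $r=-3$ is $3Z(-3)/\delta-2\gamma_-$. Since $\Theta(2)<0$, all four residues are negative provided that

$$
\Theta(4)<\gamma_+<\Theta(3+\delta),\qquad\gamma_->\frac{3Z(-3)}{2\delta}. \tag{C4}
$$

As $\delta\to0$, $\Theta(3+\delta)\to+\infty$. So (C4) is met by choosing $\gamma_+$ large, then $\delta$ small, then $\gamma_-$ large. This can be done uniformly over a compact family of $Z$. For example, $Z=(r-1)^2(r-2)^2$ allows $\delta=1/2$ and $\gamma_\pm=1500$.

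We also have $\psi(0)=h(0)$, and $\psi=r+O(1)$ at large $r$. The negative residues therefore imply

$$
\psi=r+\left[\frac{\gamma_-}{3}+\frac{w_3\,r}{r+3}\right]+\left[\frac{\gamma_+}{\Pi(0)}+\sum_{\nu=2,\,3+\delta,\,4}\frac{w_\nu\, r}{r+\nu}\right],
$$

with all $w_\nu>0$. Both brackets have the form (C2). We realize the first by one well on the left, the second by three wells on the right, and the term $r$ by the well at $x_0$. Then $1/B_-=\gamma_-/(r+3)$ and $1/B_+=\gamma_+/\Pi$, as (C3) requires.

**Smooth potentials.** The cell matrices converge uniformly on bounded sets of complex $r$, and uniformly over the family. At fixed $\epsilon$, smoothing $V$ with a narrow kernel keeps $s$ and $m$ bounded and changes them arbitrarily little in $L^1$. The series (3) then change arbitrarily little as well. Since $B_\pm$ and $h$ are positive for $r\ge0$, the MFPT and its derivatives approach Eq. (12) on any interval $[0,r_0]$.

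It remains to control large $r$. The ratio $A_-/B_-$ is the minimum of $\int_0^{x_0}(\phi'^2/s+rm\phi^2)\,dx$ subject to $\phi(0)=0$ and $\phi(x_0)=1$, and similarly on the right. Hence $\psi$ increases with $r$. The positivity of the coefficients in Eq. (3) gives $h\le\kappa/r$, where $\kappa=1/\dot B_-(0)+1/\dot B_+(0)$. Therefore

$$
M(r)\ge\frac{\psi(r_0)}{\kappa}-\frac1{r_0}\qquad\text{for }r\ge r_0 .
$$

In the narrow limit $\kappa$ is a finite constant and $\psi(r_0)>r_0$. For a large fixed $r_0$, all sufficiently close smooth potentials thus have $M>2$ beyond $r_0$.

## References

[1] M. R. Evans and S. N. Majumdar, Phys. Rev. Lett. **106**, 160601 (2011).

[2] S. Reuveni, Phys. Rev. Lett. **116**, 170601 (2016).

[3] A. Pal and S. Reuveni, Phys. Rev. Lett. **118**, 030603 (2017).

[4] S. Ahmad, I. Nayak, A. Bansal, A. Nandi, and D. Das, Phys. Rev. E **99**, 022130 (2019).

[5] S. Ray, D. Mondal, and S. Reuveni, J. Phys. A **52**, 255002 (2019).

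[6] S. Ray and S. Reuveni, *Diffusion with resetting in a logarithmic potential*, arXiv:2004.01898.

[7] S. Ray and S. Reuveni, *Resetting transition is governed by an interplay between thermal and potential energy*, arXiv:2102.13137.

[8] A. Pal and V. V. Prasad, Phys. Rev. Research **1**, 032001 (2019).

[9] S. Ahmad, K. Rijal, and D. Das, *First passage in the presence of stochastic resetting and a potential barrier*, arXiv:2202.03766.

[10] S. Ahmad and D. Das, arXiv:2212.07557.

[11] M. Abundo, *Optimization in the first-passage problem of a diffusion with Poissonian resetting*, arXiv:2505.19759.

[12] Ł. Kuśmierz, S. N. Majumdar, S. Sabhapandit, and G. Schehr, Phys. Rev. Lett. **113**, 220602 (2014).

[13] P. Julián-Salgado, L. Dagdug, and D. Boyer, *Diffusion with two resetting points*, arXiv:2311.11897.

[14] P. Julián-Salgado, L. Dagdug, and D. Boyer, arXiv:2507.14483; see also P. Julián-Salgado, P. Castro-Villarreal, L. Dagdug, and D. Boyer, arXiv:2605.08414.

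[15] M. Yamazato, *Hitting time distributions of single points for 1-dimensional generalized diffusion processes*, Nagoya Math. J. **119**, 143 (1990).

[16] S. Karlin, *Total Positivity*, Vol. I (Stanford University Press, 1968), Chap. 5.

[17] U. Rösler, Ann. Probab. **8**, 853 (1980); W. Jedidi and T. Simon, *Diffusion hitting times and the bell-shape*, arXiv:1503.08549.

[18] R. E. Glaser, J. Am. Stat. Assoc. **75**, 667 (1980).

[19] F. R. Gantmacher and M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems* (AMS Chelsea, 2002), Supplement II.
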